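\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\x}{\underline{x}}
\newcommand{\Dir}{\underline{\partial}}
\newcommand{\dB}{\overline{\partial}_{\B}}
\newcommand{\tB}{\overline{\vartheta}_{\B}}
\newcommand{\GB}{\Gamma_{\B}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title[Cauchy-Riemann and spherical Dirac operators]{A short proof of the relation between Cauchy-Riemann and spherical Dirac operators over real alternative algebras}
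\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perotti's formula for the difference between the Cauchy-Riemann operator of a hypercomplex subspace and the global operator of slice analysis. The formula is obtained by differentiating the left alternative law once, and it holds for every $C^1$ function with values in the algebra. The same computation yields the commutation rule of the spherical Dirac operator. We use it to shorten the proofs of the extension theorems for strongly and locally slice-regular functions.
\end{abstract}

\maketitle

\section{Introduction}

The main purpose of this note is to simplify the proof of a formula that connects two extensions of complex analysis to higher dimensions. The older one studies monogenic functions, which are the solutions of a Cauchy-Riemann system with constant coefficients \cite{BDS,DSS}. The more recent one studies slice-regular functions, which were introduced over the quaternions in \cite{GS} and over real alternative *-algebras in \cite{GP}. These satisfy a first-order equation with variable coefficients \cite{CGS,GPglobal}.

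On a hypercomplex subspace $M$ of an alternative *-algebra $A$, the two theories are governed by operators $\dB$ and $\tB$ respectively. The main relation of Perotti's paper \cite[Theorem 8]{P} expresses their difference through the spherical Dirac operator $\GB$:
\begin{equation}\label{eq:main}
\dB f-\tB f=-(2\IM(x))^{-1}\,\GB f.
\end{equation}
It is the starting point of the local slice analysis developed there. Related formulas had appeared in \cite{Pharm} for Clifford algebras and in \cite{G} for the octonions.

The proof in \cite{P} expands $\IM(x)\,\GB f$ into sums over three indices and sorts the terms according to which indices coincide. It then shows that the terms with three distinct indices cancel. For non-associative $A$, the cancellation takes a further argument and the hypothesis that $f$ is \emph{$M$-admissible}, meaning that $f$ and $\dB f$ are $M$-valued. Binosi and Perotti \cite[Theorem 12]{BP} removed this hypothesis by observing that left multiplications by distinct imaginary basis vectors anticommute on all of $A$. Theirs is the simplest proof we know of, and it retains the triple sums and the sorting of indices.

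We prove \eqref{eq:main} in the generality of \cite{BP} by subtracting two equalities (Theorem \ref{thm:main}). One is the derivative of the left alternative law, and the other is the definition of $\GB$. There are no triple sums and no cases, and neither Artin's Theorem nor the Moufang identities are needed. The idea is borrowed from Clifford analysis, where the Euler and spherical Dirac operators are, up to sign, the symmetric and antisymmetric parts of the product of the vector variable with the Dirac operator (see \cite{BDS,DSS}). Linearizing the alternative law is also a standard device \cite{Schafer}. Our contribution is to observe that these two ideas give \eqref{eq:main} directly, without reassociating any product in $\GB f$.

A second purpose is to shorten the route from this computation to the extension theorems of \cite{P}. We prove them without admissibility, and without the appeals to real analyticity, to Painlev\'e's theorem and to the identity principle made in the original argument. We do not revisit the polyharmonicity results of \cite{P}.

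The note is organized as follows. Section \ref{sec:pre} fixes the notation. Section \ref{sec:operators} introduces the three operators, proves \eqref{eq:main}, and derives the commutation rules and the formulas for slice functions. Section \ref{sec:extension} contains the global and local extension theorems. No result of the cited papers is used in the proofs. Statements of \cite{P} are numbered as in its first arXiv version.

\section{Preliminaries}\label{sec:pre}

Throughout, $A$ is a finite-dimensional real alternative algebra with unity $1\neq0$, equipped with a linear anti-involution $x\mapsto x^c$ that fixes $\R$. The only consequence of alternativity that we use is the \emph{left alternative law}
\[
u(ua)=u^2a\qquad(u,a\in A).
\]
Put $n(x)=xx^c$ and $\s_A=\{J\in A: J^c=-J,\ n(J)=1\}$, so that $J^2=-1$ for $J\in\s_A$. For such $J$, define $\phi_J:\C\to A$ by $\phi_J(\alpha+i\beta)=\alpha+J\beta$. The \emph{quadratic cone} $Q_A$ is the union of the planes $\phi_J(\C)$.

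We fix a real vector subspace $M$ with $\R\subsetneq M\subseteq Q_A$, and write $\dim M=m+1$. It is called a \emph{hypercomplex subspace} (in \cite{P} the name is reserved for $m\ge2$). An element $x=\alpha+J\beta$ of $M$ satisfies
\[
n(x)=\alpha^2+\beta^2,\qquad \tfrac12(x+x^c)=\alpha .
\]
Hence $n$ is a positive definite quadratic form on $M$, which we also write $\|x\|^2$. The imaginary part $\x:=\IM(x)=J\beta$ is the orthogonal projection of $x$ onto $1^\perp$, and $S:=M\cap\s_A$ is the unit sphere of $1^\perp$.

Choose an orthonormal basis $\B=(1,v_1,\dots,v_m)$ of $M$, with coordinates $x_0,\dots,x_m$. Then $x=x_0+\x$ and $x^c=x_0-\x$, where $\x=\sum_{j=1}^m x_jv_j$. Since $\x^2=-\beta^2=-\|\x\|^2$, the left alternative law gives
\begin{equation}\label{eq:alt}
\x(\x a)=-(x_1^2+\dots+x_m^2)\,a\qquad(x\in M,\ a\in A).
\end{equation}
In particular, for $x\notin\R$, left multiplication by $\x^{-1}=-\x/\|\x\|^2$ is the inverse of left multiplication by $\x$.

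\subsection{Slice functions}

The following notions, taken from \cite{GP}, are not needed for Theorem \ref{thm:main}. Write the elements of $A_\C=A\otimes_\R\C$ as $p+\imath q$ with $p,q\in A$, and set $\overline{p+\imath q}=p-\imath q$. For $J\in\s_A$, let $A_J$ be the space $A$ with the complex structure $a\mapsto Ja$. The map
\[
\pi_J:A_\C\to A_J,\qquad \pi_J(p+\imath q)=p+Jq,
\]
is complex linear, because $J(p+Jq)=-q+Jp$.

Let $D\subseteq\C$ be open and invariant under conjugation, and put $\Omega_D=\bigcup_{J\in\s_A}\phi_J(D)$. A \emph{stem function} is a map $F=F_1+\imath F_2:D\to A_\C$ with $F(\overline z)=\overline{F(z)}$. It induces the \emph{slice function} $f=\I(F):\Omega_D\to A$ defined by
\[
f\circ\phi_J=\pi_J\circ F\qquad(J\in\s_A).
\]
For $F$ of class $C^1$ one sets $\partial f/\partial x^c=\I(\partial F/\partial\overline z)$, and $f$ is \emph{slice-regular} when $F$ is holomorphic. The complex linearity of $\pi_J$ gives $xf=\I(zF)$, so $xf$ is slice-regular whenever $f$ is.

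At a non-real point $x=\phi_J(z)$, with $z=\alpha+i\beta$, the \emph{spherical value} and the \emph{spherical derivative} of $f$ are $f_s^\circ(x)=F_1(z)$ and $f'_s(x)=\beta^{-1}F_2(z)$. Both are constant on the set $\s_x=\alpha+\beta\,\s_A$, and $f=f^\circ_s+\x f'_s$.

\section{The three operators on a hypercomplex subspace}\label{sec:operators}

Let $\Omega\subseteq M$ be open, let $f\in C^1(\Omega,A)$ and write $\partial_j=\partial/\partial x_j$. All sums run from $1$ to $m$. We abbreviate the Dirac and Euler operators of $1^\perp$ as
\[
\Dir f=\sum_j v_j\,\partial_jf,\qquad \E f=\sum_j x_j\,\partial_jf .
\]

\begin{definition}[{\cite[\S3]{P}}]\label{def:operators}
The \emph{Cauchy-Riemann operator}, the \emph{global operator} and the \emph{spherical Dirac operator} are given by
\begin{gather*}
\dB f=\tfrac12\big(\partial_0f+\Dir f\big),\qquad
\tB f=\tfrac12\big(\partial_0f-\x^{-1}\,\E f\big),\\
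\GB f=-\tfrac12\sum_{i,j}v_i\big(v_j(x_i\partial_jf-x_j\partial_if)\big).
\end{gather*}
The function $\tB f$ is defined on $\Omega\setminus\R$, and the other two on $\Omega$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq M$ be open. Every $f\in C^1(\Omega,A)$ satisfies
\begin{equation}\label{eq:polar}
\x\,(\Dir f)+\E f=-\GB f\quad\text{on }\Omega,
\end{equation}
and therefore
\[
\dB f-\tB f=-(2\IM(x))^{-1}\,\GB f\quad\text{on }\Omega\setminus\R .
\]
\end{theorem}

\begin{proof}
Differentiating \eqref{eq:alt} with respect to $x_j$, with $a$ fixed, gives $v_j(\x a)+\x(v_ja)=-2x_ja$. Take $a=\partial_jf(x)$ in this identity and sum over $j$:
\begin{equation}\label{eq:plus}
\sum_jv_j(\x\,\partial_jf)+\x\,(\Dir f)=-2\,\E f .
\end{equation}
In the definition of $\GB f$, attach the real factor $x_i$ to $v_i$ and the real factor $x_j$ to $v_j$. Since $\sum_ix_iv_i=\x$, the definition reads
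\begin{equation}\label{eq:minus}
\sum_iv_i(\x\,\partial_if)-\x\,(\Dir f)=2\,\GB f .
\end{equation}
Subtracting \eqref{eq:minus} from \eqref{eq:plus} gives \eqref{eq:polar}. Left multiplication by $(2\x)^{-1}$ turns the left-hand side of \eqref{eq:polar} into $\tfrac12(\Dir f+\x^{-1}\E f)=\dB f-\tB f$.
\end{proof}

\begin{remark}
The proof uses exactly what is necessary. Let $v_1,\dots,v_m$ be any elements of any finite-dimensional real algebra, and define $\x$, $\Dir$, $\E$ and $\GB$ by the same formulas. Equality \eqref{eq:minus} still holds, since it depends only on the bilinearity of the product. So \eqref{eq:polar} is equivalent to \eqref{eq:plus}. For $f=x_ja$, the latter says that $v_j(\x a)+\x(v_ja)=-2x_ja$. Multiplying by $x_j$ and summing over $j$ gives back \eqref{eq:alt}. Thus \eqref{eq:polar} holds for all $f$ if and only if \eqref{eq:alt} holds.
\end{remark}

We turn to the behaviour of the operators under multiplication by $x$. Point (a) below is \cite[Proposition 7]{P} without the admissibility hypothesis. Set $c_m=(1-m)/2$.

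\begin{proposition}\label{pro:commutation}
For every $f\in C^1(\Omega,A)$, the following formulas hold on $\Omega$:
\begin{itemize}\setlength\itemsep{0.4em}
\item[(a)] $\GB(xf)=(m-1)\,\x f+x^c\,\GB f$. In particular, $\GB(x)=(m-1)\,\x$.
\item[(b)] $\dB(xf)-x^c\,\dB f=c_mf+\x\,\partial_0f-\E f$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\partial_j(\x f)=v_jf+\x\,\partial_jf$ for $j\ge1$, and $v_j(v_jf)=-f$. Hence \eqref{eq:plus} and \eqref{eq:polar} give
\begin{equation}\label{eq:leibniz}
\Dir(\x f)=-mf-\x\,(\Dir f)-2\,\E f=-mf+\GB f-\E f .
\end{equation}
Apply \eqref{eq:polar} to $\x f$, using the last expression in \eqref{eq:leibniz} and $\E(\x f)=\x f+\x\,\E f$. The result is
\begin{equation}\label{eq:gammax}
\GB(\x f)=(m-1)\,\x f-\x\,\GB f .
\end{equation}
Adding $\GB(x_0f)=x_0\GB f$ proves (a). The first equality in \eqref{eq:leibniz} gives
\[
2\,\dB(xf)=\partial_0(xf)+x_0\,\Dir f+\Dir(\x f)=(1-m)f+x\,\partial_0f+x^c(\Dir f)-2\,\E f .
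\]
Subtracting $2x^c\,\dB f=x^c\,\partial_0f+x^c(\Dir f)$ proves (b).
\end{proof}

For $I\in S$, let $f_I=f\circ\phi_I$, regarded as a map from $\phi_I^{-1}(\Omega)$ to $A_I$. At $x=\alpha+I\beta$ with $\beta\ne0$ we have $\E f=\beta\,\partial_\beta f_I$ and $\x^{-1}=-I/\beta$. Thus
\begin{equation}\label{eq:slice}
(\tB f)\circ\phi_I=\tfrac12\big(\partial_\alpha f_I+I\,\partial_\beta f_I\big)\qquad(\beta\neq0).
\end{equation}
This gives the formulas of \cite[Proposition 9(a),(b)]{P}, again without admissibility.

\begin{proposition}\label{pro:slice}
Let $f=\I(F)$ with $F\in C^1(D,A_\C)$. On $(\Omega_D\cap M)\setminus\R$ one has
\[
\GB f=(m-1)\,\x f'_s\qquad\text{and}\qquad \dB f=\frac{\partial f}{\partial x^c}+c_mf'_s .
\]
In particular, $\dB f=c_mf'_s$ there when $f$ is slice-regular.
\end{proposition}

\begin{proof}
The functions $f^\circ_s$ and $f'_s$ depend only on $x_0$ and $\|\x\|$. They are therefore annihilated by every $x_i\partial_j-x_j\partial_i$ with $i,j\ge1$, and so by $\GB$. The first formula follows from $f=f_s^\circ+\x f'_s$ and \eqref{eq:gammax}. Since $f_I=\pi_I\circ F$ and $\pi_I$ is complex linear, \eqref{eq:slice} gives $\tB f=\partial f/\partial x^c$. The second formula now follows from Theorem \ref{thm:main}.
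\end{proof}

The next statement applies to functions that are not assumed to be slice. For $f$ and $xf$ admissible, its ``only if'' part occurs in the proof of \cite[Theorem 16]{P}.

\begin{corollary}\label{cor:decomposition}
Let $m\ge2$ and $f\in C^1(\Omega,A)$. Put $h_1=c_m^{-1}\dB(xf)$ and $h_2=c_m^{-1}\dB f$. Then $f_I$ is holomorphic for every $I\in S$ if and only if $f=h_1-x^ch_2$ on $\Omega$.
\end{corollary}

\begin{proof}
By Proposition \ref{pro:commutation}(b), $c_m(h_1-x^ch_2-f)=\x\,\partial_0f-\E f$. The right-hand side vanishes at real points and equals $2\x\,\tB f$ elsewhere. By \eqref{eq:slice} and the continuity of the derivatives of $f_I$, it vanishes identically exactly when every $f_I$ is holomorphic.
\end{proof}

\section{Extension of strongly and locally slice-regular functions}\label{sec:extension}

In this section $m\ge2$, and $\Omega$ is an arbitrary open subset of $M$. The set $D=\bigcup_{I\in S}\phi_I^{-1}(\Omega)$ is open in $\C$ and invariant under conjugation. The associated set $\Omega_D$ is the \emph{symmetric completion} $\widetilde\Omega=\bigcup_{x\in\Omega}\s_x$, where $\s_x=\{x\}$ for real $x$.

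\begin{definition}[{\cite[Definition 13]{P}}]
Suppose that $f\in C^1(\Omega,A)$ and that $f_I$ is holomorphic for every $I\in S$. Then $f$ is \emph{strongly slice-regular} if $\dB f$ and $\dB(xf)$ are constant on each set $\s_y\cap\Omega$, $y\in\Omega$. It is \emph{locally slice-regular} if they are locally constant on each of these sets.
\end{definition}

The two theorems below are Theorems 16 and 19 of \cite{P}, freed from admissibility. We use the same stem function as \cite{P} and recover it from two slices, as is done there and in the representation formula \cite[Proposition 6]{GP}. The shortcut is that this recovery is complex linear, so it gives holomorphy at once, even at real points.

\begin{theorem}[Global extension]\label{thm:global}
A function $f\in C^1(\Omega,A)$ is strongly slice-regular if and only if it is the restriction of a slice-regular function on $\widetilde\Omega$. That function is uniquely determined by $f$.
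\end{theorem}

\begin{proof}
Let $f$ be strongly slice-regular, and let $h_1,h_2$ be as in Corollary \ref{cor:decomposition}. For $z\in D$ and $k=1,2$, set $H_k(z)=h_k(\phi_I(z))$, where $I\in S$ is any unit with $\phi_I(z)\in\Omega$. By hypothesis the value does not depend on $I$. Since $\phi_{-I}(\overline z)=\phi_I(z)$, we have $H_k(\overline z)=H_k(z)$. Hence $F(z)=H_1(z)-\overline zH_2(z)$ is a stem function on $D$, and the equality $f=h_1-x^ch_2$ says that $\I(F)=f$ on $\Omega$.

Fix $z_0\in D$ and $I\in S$ with $\phi_I(z_0)\in\Omega$. The sphere $S$ has no isolated points and $\Omega$ is open, so there is $J\in S\setminus\{I\}$ with $\phi_J(z_0)\in\Omega$. The complex linear map
\[
T=(\pi_I,\pi_J):A_\C\to A_I\times A_J
\]
is injective: if $p+Iq=p+Jq=0$, then $(I-J)q=0$, so $q=0$ by \eqref{eq:alt}, and then $p=0$. By dimension, $T$ is an isomorphism. On the neighbourhood $\phi_I^{-1}(\Omega)\cap\phi_J^{-1}(\Omega)$ of $z_0$ we have
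\[
F=T^{-1}\circ(f_I,f_J),
\]
so $F$ is holomorphic there. The same formula holds for any stem function on $D$ that induces $f$, which proves uniqueness.

Conversely, let $f$ be the restriction of $\I(F)$ with $F$ holomorphic. Then every $f_I=\pi_I\circ F$ is holomorphic. By Proposition \ref{pro:slice}, on $\Omega\setminus\R$ the functions $\dB f$ and $\dB(xf)$ are $c_m$ times the spherical derivatives of $\I(F)$ and $\I(zF)$. They are thus constant on $\s_y\cap\Omega$ for non-real $y$. For real $y$ this set is a single point.
\end{proof}

\begin{theorem}[Local extension]
A function $f\in C^1(\Omega,A)$ is locally slice-regular if and only if each point of $\Omega$ has an open neighbourhood $U\subseteq\Omega$ such that $f_{|U}$ extends to a slice-regular function on $\widetilde U$. In that case $U$ can be any open ball of $M$ contained in $\Omega$.
\end{theorem}

\begin{proof}
Let $U\subseteq\Omega$ be an open ball and let $y\in U$. The set $\s_y\cap U$ is a point, a sphere of dimension $m-1\ge1$, or an open cap of such a sphere. In each case it is connected. A locally slice-regular function is therefore strongly slice-regular on $U$, and Theorem \ref{thm:global} provides the extension. Conversely, if the local extensions exist, Theorem \ref{thm:global} shows that $f$ is strongly slice-regular near each point. Hence it is locally slice-regular.
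\end{proof}

\end{document}
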